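\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Finite models for singular Legendrians]{Finitely generated Chekanov--Eliashberg dg-algebras for singular Legendrians in all dimensions}
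\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bäcke proved that the Chekanov--Eliashberg dg-algebra of a singular Legendrian in $\R^3$ is quasi-isomorphic to the finitely generated dg-algebra of a smooth Legendrian. We prove a theorem of this kind in the boundary of every subcritical Weinstein manifold with $c_1=0$, in every dimension $2n\ge4$. We then determine how far finite generation extends. All singular Legendrians in the boundary of a Weinstein $2n$-manifold $W$ with $c_1=0$ have finitely generated semi-free models if and only if $SH^*(W)=0$ and $H^n(W;\Z)=0$. Up to Morita equivalence, the first condition alone is necessary and sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $W$ be a Weinstein manifold, and let $V\subset\partial W$ be a Weinstein hypersurface with a chosen handle decomposition and subcritical part $V_0$. The skeleton $\Lambda$ of $V$ is called a singular Legendrian. Its Chekanov--Eliashberg dg-algebra $CE^*(\Lambda;V_0;W)$ was defined by An--Bae \cite{AB20} in $\R^3$ and by Asplund--Ekholm \cite{AE21} in general. It has one idempotent for each top handle of $V$. Its generators are the Reeb chords of $\Lambda$ and of the attaching spheres in $\partial V_0$, and there are infinitely many of these already in $\R^3$.

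We call a dg-algebra \emph{finite} if it is the path algebra of a finite graded quiver whose arrows can be ordered so that the differential of each arrow involves only earlier ones. A \emph{finite model} of $CE^*(\Lambda;V_0;W)$ is a finite dg-algebra which is quasi-isomorphic to it over its ring of idempotents. The main theorem of Bäcke \cite{Bac23} gives a finite model for every singular Legendrian in $\R^3$, namely the dg-algebra of a smooth bordered Legendrian called its resolution.

In this paper we construct resolutions in all dimensions, and we classify the Weinstein manifolds in whose boundary every singular Legendrian has a finite model. There are exactly two obstructions. One is symplectic cohomology. The other is topological, and it is non-trivial even for flexible manifolds.

Several earlier results concern smooth links of spheres. Etg\"u--Lekili \cite{EL19} obtained finite models in $\#^kS^1\times S^2$. Karlsson \cite{Kar20} treated higher dimensional subcritical manifolds under assumptions which exclude handles of index $n-1$. Chantraine--Dimitroglou Rizell--Ghiggini \cite[Appendix A]{CDG25} allow such handles by stopping the Reeb flow at a page, but the resulting finite algebra is not an invariant of the link. Particular families, singular and smooth, are computed in \cite{Asp23,Ryd26}.

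Throughout, $\kk$ is a field and $W$ is a Weinstein manifold of finite type and dimension $2n\ge4$. As in \cite{AE21} we assume that $c_1(W)=0$. All Floer theoretic invariants, including $SH^*(W)$, have coefficients in $\kk$.

\subsection*{Outline}
The rest of this section contains the statements of the results. Section 2 collects the known theorems that we use. In Section 3 we construct the resolution, and in Section 4 we prove the classification. Section 5 contains examples.

\subsection{Resolutions in all dimensions}

A generic compact Legendrian link $\Sigma$ in the contactization $P\times\R$ of a Weinstein manifold has finitely many Reeb chords. Ordering them by action shows that its dg-algebra $CE^*(\Sigma;P\times\R)$, defined in \cite{EES07}, is finite.

\begin{theorem}[Theorem \ref{res:resolution}]\label{res:intro-resolution}
Let $W$ be subcritical and let $\Lambda\subset\partial W$ be a singular Legendrian. There is a Weinstein manifold $P$, obtained from $V$ by attaching handles, and a smooth link of Legendrian spheres $\Lambda^\bullet\subset P\times\R$, with one component for each top handle of $V$, such that there is a quasi-isomorphism
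\[
CE^*(\Lambda;V_0;W)\cong CE^*(\Lambda^\bullet;P\times\R).
\]
\end{theorem}

This includes all singular Legendrians in $\R^{2n-1}$. For $n=2$ our resolution is a closed link in a thickened surface, and so differs from the bordered one in \cite{Bac23}. The strategy is taken from that paper: we add an auxiliary stop, and then perform an isotopy which makes its idempotents exact. The front diagrams are replaced by Cieliebak's splitting of subcritical manifolds and by loose charts.

\subsection{The Weinstein manifolds which admit finite models}

By Giroux--Pardon \cite{GP17}, $W$ admits a Lefschetz fibration with Weinstein fibre after a deformation. The skeleton of a fibre at infinity is a singular Legendrian in $\partial W$, and it decides the question for all the others.

\begin{theorem}\label{res:main}
The following are equivalent.
\begin{enumerate}
\item The dg-algebra of every singular Legendrian in $\partial W$ has a finite model.
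\item The dg-algebra of the skeleton of the fibre of some Lefschetz fibration on $W$ has a finite model.
\item $SH^*(W)=0$ and $H^n(W;\Z)=0$.
\end{enumerate}
\end{theorem}

The topological condition disappears if one only asks for an equivalence of derived module categories.

\begin{theorem}\label{res:morita}
The following are equivalent.
\begin{enumerate}
\item The dg-algebra of every singular Legendrian in $\partial W$ is derived Morita equivalent to a finite dg-algebra.
\item The dg-algebra of every singular Legendrian in $\partial W$ is homologically smooth.
\item $SH^*(W)=0$.
\end{enumerate}
The finite dg-algebra in (1) can be taken to be that of a smooth link in a contactization.
\end{theorem}

The gap between the two theorems is a finiteness obstruction in the sense of Wall. For dg-categories, such obstructions were introduced by Efimov, see \cite{Efi23}. We argue directly instead of using that theory. The relation between $H^n(W;\Z)$ and the Grothendieck group, and its combination with Thomason's theorem, are due to Lazarev \cite{Laz19}. The necessity of $SH^*(W)=0$ rests on Ganatra's non-properness theorem \cite{Gan21}.

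\section{Chekanov--Eliashberg dg-algebras and wrapped Fukaya categories}

In this section we fix notation and state the results on wrapped Fukaya categories and Legendrian surgery on which the proofs depend.

\subsection{Wrapped Fukaya categories and the surgery formula}

We grade using a trivialization of $\det TW$. A graded Lagrangian is then oriented, and the shift reverses its orientation. For a stop $\ff\subset\partial X$, we write $\cW(X,\ff)$ for the category of twisted complexes over the partially wrapped Fukaya category of \cite{GPS18}. We do \emph{not} take the idempotent completion. Objects \emph{generate} if they do so under shifts and cones, and \emph{split-generate} if summands are also allowed. As in \cite{AE21,Bac23}, we identify the wrapped Floer complexes of \cite{EL17} with morphism complexes in this category.

\begin{theorem}[{\cite[Theorems 1.13 and 1.20]{GPS18}}]\label{res:gps}
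Let $X$ be a Weinstein manifold. Let $\ff\subset\fg\subset\partial X$ be skeleta of Weinstein hypersurfaces, possibly empty, which are disjoint from the critical co-cores.
\begin{enumerate}
\item The category $\cW(X,\fg)$ is generated by the critical co-cores and the linking disks of the top strata of $\fg$.
\item The functor $\cW(X,\fg)\to\cW(X,\ff)$ is the quotient by the linking disks of $\fg\setminus\ff$.
\end{enumerate}
\end{theorem}

A one-point stop has no linking disks when $n\ge2$, so stop removal also shows that we need not distinguish between $\R^{2n-1}$ and $\partial B^{2n}$.

\begin{theorem}\label{res:ganatra}
The following are equivalent: $SH^*(W)=0$; $\cW(W)=0$; all morphism complexes of $\cW(W)$ have finite dimensional total cohomology.
\end{theorem}
\begin{proof}
Wrapped Floer cohomology is a unital module over $SH^*(W)$ \cite{Rit13}, and $SH^*(W)$ is the Hochschild homology of $\cW(W)$ \cite[Theorem 1.4]{CRGG17}. This gives the first equivalence. The second is part (1) of the Main Theorem of \cite{Gan21}.
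\end{proof}

\begin{theorem}[Surgery formula]\label{res:surgery}
Let $U\subset\partial Y$ be a Weinstein hypersurface, possibly empty, with skeleton $\ff$. Let $X$ be obtained from the Weinstein manifold $Y$ by attaching critical handles along a link of Legendrian spheres $\Sigma$ disjoint from $U$. Then the endomorphism algebra of their co-cores in $\cW(X,\ff)$ is quasi-isomorphic to the Chekanov--Eliashberg dg-algebra of $\Sigma$ in the contact boundary of $Y$ stopped at $U$.
\end{theorem}
\begin{proof}
See \cite{BEE12,EL17,Ekh19}. For the version with a stop, see \cite[Theorem 1.1 and Section 6]{AE21} and \cite[Theorem 4.1.5]{Ryd26}.
\end{proof}

\subsection{Links in contactizations}

Let $P$ be a Weinstein $(2n-2)$-manifold. We write $\ff_P\subset\partial(P\times\C)$ for the skeleton of the page $P\times\{-\infty\}$. The contact boundary of $P\times\C$ stopped at this page is $P\times\R$. A link which is disjoint from $\ff_P$ is disjoint from a thin copy of the page, and can therefore be regarded as a link in $P\times\R$.

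We always choose handle decompositions generically, so that the top handles are attached last. Each top co-core $K\subset P$ then gives a top stratum $L_K$ of $\ff_P$, with linking disk $D_K$. It also gives an $(n-1)$-handle of $P\times\C$. The belt sphere $\partial(K\times\C)$ of this handle meets $\ff_P$ transversely in a single point, which lies on $L_K$.

The second part of the next lemma is the version with stops of \cite[Theorems 1.1 and 1.4]{Laz19}. We recall the argument in the case that we need.

\begin{lemma}\label{res:contactization}
Let $X$ be obtained from $P\times\C$ by attaching handles, with co-cores $C_a$, along a generic link of Legendrian spheres $\Sigma=\bigcup_a\Sigma_a\subset P\times\R$.
\begin{enumerate}
\item The $C_a$ generate $\cW(X,\ff_P)$, and their endomorphism algebra is quasi-isomorphic to $CE^*(\Sigma;P\times\R)$.
\item There is a surjection
\[
H^n(X;\Z)\longrightarrow K_0(\cW(X,\ff_P))\Big/\sum_K\Z[D_K].
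\]
It is an isomorphism if the classes $[C_a]$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work in $\cW(P\times\C,\ff_P\cup\Sigma)$. The disk $D_K$ is the cylindrization of $K\times\sigma$, where $\sigma\subset\C$ is a small arc around $-\infty$. Move one end of $\sigma$ positively around the circle at infinity until it lies just before the other end. The resulting Lagrangian lies in an unstopped sector $P\times\C_{\mathrm{Re}\ge0}$, so it is a zero object.

During this isotopy the boundary avoids $\ff_P$, and it crosses $\Sigma$ once for each point of $\Sigma\cap(K\times\R)$. By the wrapping exact triangle \cite[Theorem 1.10]{GPS18}, $D_K$ is an iterated cone of shifted linking disks of $\Sigma$, one for each such point. A crossing is a boundary connected sum with the linking disk \cite[Propositions 1.11 and 1.12]{GPS18}. Hence the orientation of each term is given by the sign of the intersection point, up to one overall sign.

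The inclusion of sectors gives a functor to $\cW(X,\ff_P)$ which takes the linking disk of $\Sigma_a$ to $C_a$. Thus $D_K$ is a twisted complex of co-cores, and
\begin{equation}\label{eq:class}
[D_K]=\pm\sum_a m_{Ka}[C_a],
\end{equation}
where $m_{Ka}$ is the intersection number of $\Sigma_a$ with the belt sphere $\partial(K\times\C)$. Part (1) now follows from Theorems \ref{res:gps} and \ref{res:surgery}. The matrix $(m_{Ka})$ is the last differential in the cellular cochain complex of $X$, so its cokernel is $H^n(X;\Z)$. Since the $[C_a]$ generate $K_0$, part (2) follows from \eqref{eq:class}.
\end{proof}

\subsection{The dg-algebra of a singular Legendrian}\label{ssec:singular}

Let $\Lambda\subset\partial W$ be the skeleton of $V$, and let $I$ index the top handles of $V$. Let $X$ be obtained by joining $V\subset\partial W$ to $V\times\{+\infty\}\subset\partial(V\times\C)$ with the handle $V\times D^*_\epsilon[-1,1]$. This handle decomposes into one $(k+1)$-handle for each $k$-handle of $V$. We denote its critical co-cores by $C_i$, $i\in I$.

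The manifold $X$ stopped at $V\times\{-\infty\}$ is the cobordism $W_V$ of \cite{AE21}. By definition, $CE^*(\Lambda;V_0;W)$ is the dg-algebra of the attaching link of the handles with co-cores $C_i$. By \cite[Theorem 1.1]{AE21},
\begin{equation}\label{eq:singular}
CE^*(\Lambda;V_0;W)\cong\End_{\cW(X,\ff_V)}\Big(\bigoplus_{i\in I}C_i\Big).
\end{equation}
The manifold $V\times\C$ stopped at $V\times\{\pm\infty\}$ is the sector $V\times T^*[0,1]$, so the gluing only adds a collar to the sector of $(W,V)$. Hence $X$ is deformation equivalent to $W$. Moreover, $C_i$ is the product of a co-core of $V$ and a cotangent fibre. Sliding the fibre along the collar shows that the $C_i$ are isomorphic, up to shift, to the linking disks of $\ff_V$.

\section{Resolutions}

In this section we enlarge the stop $\ff_V$ to the skeleton of a page, and then move the attaching link so that the enlargement does not change the category.

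\subsection{Extending the hypersurface to a page}

\begin{lemma}\label{res:splitting}
Let $Y$ be obtained from $V\times\C$ by attaching subcritical handles away from $\ff_V$. Then $Y$ is deformation equivalent, relative to a neighborhood of $\ff_V$, to $P\times\C$, where $P$ is obtained from $V$ by attaching handles of the same indices.
\end{lemma}
\begin{proof}
By induction, it suffices to consider one handle of index $k\le n-1$ attached to $Q\times\C$, where $Q$ is obtained from $V$ by attaching handles. If $k=0$ we add a disjoint ball to $Q$.

For $k>0$ we use the inductive step of Cieliebak's splitting theorem \cite{Cie02}, see also \cite[Section 14.4]{CE12}. It states that the framed attaching sphere is isotopic, through framed isotropic embeddings, to a sphere in $\partial Q\times\{0\}$ with the product framing. Attaching the handle along the latter sphere gives $Q'\times\C$, where $Q'$ is $Q$ with a $k$-handle attached.

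Both ends of this isotopy are disjoint from $\ff_V$. Its trace has dimension $k\le n-1$, the strata of $\ff_V$ have dimension at most $n-1$, and the contact manifold has dimension $2n-1$. After a generic perturbation by contactomorphisms, fixing the ends, the whole isotopy therefore avoids $\ff_V$. It extends to a contact isotopy supported away from $\ff_V$, which carries the later attaching spheres along and gives the required deformation.
\end{proof}

\subsection{Removing the page}

By a \emph{zigzag chart} for a Legendrian we mean a loose chart \cite{Mur12} if $n\ge3$, and a Darboux ball in which the Legendrian is a stabilized arc if $n=2$. We use two known facts about such charts.

\begin{lemma}\label{res:zigzag}\leavevmode
\begin{enumerate}
\item A Legendrian which meets the belt sphere of an $(n-1)$-handle transversely in exactly one point has a zigzag chart in a neighborhood of that handle.
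\item Let $\ff\subset\partial X$ be the skeleton of a Weinstein hypersurface. If a top stratum has a zigzag chart disjoint from the other strata, then its linking disk is zero in $\cW(X,\ff)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Section 2.2]{CM19}, where the chart is produced by an isotopy supported next to the handle.

For (2), apply \eqref{eq:singular} to $\ff\subset\partial X$. The identity of the linking disk corresponds to the idempotent $e$ of a component of the attaching link, and this component has a zigzag chart disjoint from the other components. Such an idempotent is exact: after an isotopy, the stabilization has a short chord with differential $\pm e$. See \cite[Section 11]{Che02} for $n=2$, and \cite[Section 4.3]{EES05} and \cite{Mur12} for $n\ge3$.
\end{proof}

The looseness of a page is noted in \cite[Section 2.2]{CM19}, and Lazarev \cite[Section 1.2]{Laz19} uses loose hypersurfaces to produce acyclic twisted complexes. For a given attaching link, however, the charts of the page will in general meet the link. The next proposition removes these intersections.

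\begin{proposition}\label{res:removal}
Let $P$ be obtained from $V$, which may be empty, by attaching handles. Let $\Sigma\subset\partial(P\times\C)\setminus\ff_V$ be a link of Legendrian spheres. Then $\Sigma$ is Legendrian isotopic, in the complement of $\ff_V$, to a generic link $\Sigma^\bullet\subset P\times\R$ with the following property. If $X$ is obtained by attaching handles along $\Sigma^\bullet$, then all linking disks of $\ff_P\setminus\ff_V$ are zero in $\cW(X,\ff_P)$, and
\[
\cW(X,\ff_P)\longrightarrow\cW(X,\ff_V)
\]
is a quasi-equivalence.
\end{proposition}
\begin{proof}
Let $K$ range over the top co-cores of $P$ which do not come from $V$. The corresponding $(n-1)$-handles have pairwise disjoint neighborhoods $O_K\subset\partial(P\times\C)$ with $O_K\cap\ff_P\subset L_K$. By Lemma \ref{res:zigzag}(1), $L_K$ has a zigzag chart $U_K\subset O_K$. After shrinking it slightly, we may assume that $U_K$ has compact closure in a Darboux ball contained in $O_K$.

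A cut-off of the contact flow $(x,y,z)\mapsto(e^{-t}x,e^{-t}y,e^{-2t}z)$ contracts this closure into an arbitrarily small neighborhood of a point. That neighborhood can then be moved off $\Sigma$. We thus obtain a contact isotopy $\phi_t$, supported in $\bigcup_KO_K$, such that $\phi_1(\overline{U_K})\cap\Sigma=\emptyset$ for all $K$.

The isotopy $\phi_t^{-1}(\Sigma)$ may cross the strata $L_K$, but it avoids $\ff_V$, and it ends at a link disjoint from every $\overline{U_K}$. Let $\Sigma^\bullet$ be a small generic perturbation of this link. Since $2(n-1)<2n-1$, it is disjoint from $\ff_P$.

If we attach thin handles along $\Sigma^\bullet$, the charts $U_K$ survive in $\partial X$. By Lemma \ref{res:zigzag}(2), each $D_K$ is zero in $\cW(X,\ff_P)$. The last claim follows from Theorem \ref{res:gps}(2).
\end{proof}

Taking $V=\emptyset$ and applying Theorem \ref{res:surgery} on both sides gives a statement about ordinary dg-algebras of smooth links. It shows that the stopped algebra of \cite[Appendix A]{CDG25} computes the actual invariant once the link is suitably positioned.

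\begin{corollary}
Every link of Legendrian spheres $\Sigma\subset\partial(P\times\C)$ is Legendrian isotopic to a link $\Sigma^\bullet\subset P\times\R$ such that $CE^*(\Sigma;P\times\C)\cong CE^*(\Sigma^\bullet;P\times\R)$.
\end{corollary}

\subsection{The resolution of a singular Legendrian}

We now let $W$ be arbitrary. Let $I$ index the top handles of $V$, and let $J$ index the critical handles of $W$.

\begin{theorem}\label{res:resolution}
There is a Weinstein manifold $P$, obtained from $V$ by attaching handles, and a generic link of Legendrian spheres $\Lambda^\bullet\subset P\times\R$ with components indexed by $I\sqcup J$, such that
\[
CE^*(\Lambda;V_0;W)\cong e\,CE^*(\Lambda^\bullet;P\times\R)\,e,\qquad e=\sum_{i\in I}e_i.
\]
The manifold $X$ obtained from $P\times\C$ by attaching handles along $\Lambda^\bullet$ is deformation equivalent to $W$. In $\cW(X,\ff_P)$, every linking disk is either zero or a shift of a co-core $C_i$ with $i\in I$.
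\end{theorem}
\begin{proof}
The manifold $X$ of Section \ref{ssec:singular} is built from $V\times\C$ by attaching the handles of $W$ and those of $V\times D^*_\epsilon[-1,1]$, all away from $\ff_V$. Generically, attaching spheres miss the belt spheres of critical handles. We may therefore attach the subcritical handles first, and then attach the critical ones along a link $\Sigma$ indexed by $I\sqcup J$.

By Lemma \ref{res:splitting}, we may assume that $\Sigma\subset\partial(P\times\C)\setminus\ff_V$. Let $\Lambda^\bullet$ be the link $\Sigma^\bullet$ of Proposition \ref{res:removal}. All these deformations are constant near $\ff_V$. They induce equivalences of $\cW(X,\ff_V)$ which preserve the co-cores and the linking disks.

By Proposition \ref{res:removal}, the right hand side of \eqref{eq:singular} can now be computed in $\cW(X,\ff_P)$. Lemma \ref{res:contactization}(1) then gives the quasi-isomorphism. Finally, the linking disks of $\ff_P\setminus\ff_V$ vanish, and those of $\ff_V$ are shifts of the $C_i$ by Section \ref{ssec:singular}.
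\end{proof}

If $W$ is subcritical we can take $J=\emptyset$. Then $e=1$, and we obtain Theorem \ref{res:intro-resolution}.

\section{Finite models}

In this section we prove Theorems \ref{res:main} and \ref{res:morita}. When $J\neq\emptyset$, the algebra in Theorem \ref{res:resolution} is freely generated by the words whose endpoints lie in $I$ and whose intermediate vertices lie in $J$. There are usually infinitely many such words, so we first need a way of removing vertices from a finite dg-algebra.

\subsection{Removal of idempotents}

We regard a dg-algebra with idempotents $e_i$ as a dg-category with one object for each $i$.

\begin{lemma}\label{res:modules}
Let $A$ be such a dg-algebra, and let $M$ be a right dg-module with finite dimensional total cohomology. If $A$ is homologically smooth, then $M$ is perfect. If $A$ has a finite model, then $A$ is homologically smooth and $M$ is quasi-isomorphic to a finite twisted complex of the modules $e_iA$.
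\end{lemma}
\begin{proof}
The functor $M\otimes_A^{L}-$ takes the diagonal bimodule to $M$. It takes $Ae_j\otimes_\kk e_iA$ to $Me_j\otimes_\kk e_iA$, which is quasi-isomorphic to a finite sum of shifts of $e_iA$. This proves the first claim.

Suppose that $A$ is finite, with idempotent ring $R$, and let $G$ be the span of the arrows. The diagonal bimodule is quasi-isomorphic to the cone of
\[
A\otimes_RG\otimes_RA\longrightarrow A\otimes_RA,\qquad 1\otimes g\otimes1\mapsto g\otimes1-1\otimes g,
\]
see \cite[Proposition 3.7]{Kel11}. The ordering of the arrows exhibits this cone as a finite twisted complex of the bimodules $Ae_j\otimes_\kk e_iA$. The second claim follows.
\end{proof}

\begin{proposition}\label{res:elimination}
Let $\cC$ be a finite dg-category with objects $I\sqcup J$. Suppose that every object in $J$ is homotopy equivalent in $\Tw\cC$ to a twisted complex with terms in $I$. Then the full subcategory $\cC_I$ has a finite model.
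\end{proposition}
\begin{proof}
We may assume that $I\neq\emptyset$. The hypothesis is preserved by quasi-isomorphisms, so we can remove one object at a time and assume that $J=\{E\}$. Choose a homotopy equivalence
\[
\theta_0:(S,\delta)\to E,\qquad S=\bigoplus_{a=1}^mZ_a[s_a],\quad Z_a\in I,
\]
where $\delta$ is strictly lower triangular and $\partial\delta+\delta^2=0$. Adding the cone of an identity if necessary, we have $m\ge1$. We write $\partial$ for the entrywise differential of matrices, with the usual signs, and $d$ for the differential between twisted complexes.

We will twice use that freely adjoining arrows $x,y$ with $\partial x=y$ is a quasi-isomorphism. This holds because the words with a fixed positive number of new letters span a sum of tensor products, each with an acyclic factor.

\emph{Step 1: replacing $\delta$ by free generators.}
Let $\cC'$ be obtained from $\cC$ by freely adjoining the entries of two strictly lower triangular endomorphisms $u,u'$ of $S$, of degrees $0$ and $1$, with $\partial u=u'$. The inclusion $\cC\to\cC'$ is a quasi-isomorphism. Since $u$ is nilpotent, we can put
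\[
\gamma=(1+u)^{-1}\big(u'+\delta(1+u)\big).
\]
This is a strictly lower triangular gauge transform of $\delta$, so
\begin{equation}\label{eq:gauge}
\partial\gamma=-\gamma^2,\qquad\partial u=(1+u)\gamma-\delta(1+u).
\end{equation}
The second equation recovers $u'$ from $u$ and $\gamma$. Hence the entries of $u$ and $\gamma$ also freely generate $\cC'$ over $\cC$. Let $T=(S,\gamma)$. Then $\theta=\theta_0(1+u):T\to E$ is a homotopy equivalence.

\emph{Step 2: making $E$ and $T$ strictly isomorphic.}
Let $\cB\subset\Tw\cC'$ be the full subcategory with objects $I\sqcup\{E,T\}$. Let $\cR$ be obtained from $\cB$ by freely adjoining arrows $\psi,w:T\to E$ of degrees $0$ and $-1$, with
\[
d\psi=0,\qquad dw=\theta-\psi.
\]
Using $w$ and $\theta-\psi$ as generators, we see that $\cB\to\cR$ is a quasi-isomorphism. In $\cR$ the arrow $\psi$ is homotopic to $\theta$, so it is a homotopy equivalence. Let $\cN=\cR[\psi^{-1}]$ be obtained by adjoining a strict inverse. We claim that $\cR\to\cN$ is a quasi-isomorphism.

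Choose homogeneous bases of the morphism spaces of $\cB$ which contain the identities. Consider composable words in $w$, $\psi^{\pm1}$ and the non-identity basis elements. By the normal form for free products, $\cN$ has a basis consisting of those words in which no two basis elements of $\cB$ are adjacent and neither $\psi\psi^{-1}$ nor $\psi^{-1}\psi$ occurs.

Let $\cF_j$ be the span of the basis words with at most $j$ letters $\psi^{-1}$. Since $d\psi^{-1}=0$, this is an exhaustive filtration by subcomplexes, with $\cF_0=\cR$. For $j\ge1$, cutting words at the letters $\psi^{-1}$ identifies the complex $(\cF_j/\cF_{j-1})(Y,Z)$ with
\[
\frac{\cR(T,Z)}{\cR(E,Z)\psi}\otimes
\left(\frac{\cR(T,E)}{\psi\cR(T,T)+\cR(E,E)\psi}\right)^{\otimes(j-1)}\otimes
\frac{\cR(Y,E)}{\psi\cR(Y,T)}.
\]
Right composition with $\psi$ is an injective quasi-isomorphism, so the first factor is acyclic. This proves the claim. In particular, $\cC_I\to\cN_I$ is a quasi-isomorphism.

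\emph{Step 3: $\cN_I$ is finite.}
For a morphism $g$ of $\cC$, let $\hat g$ be obtained from $g$ by composing with $\psi$ on the right if its source is $E$, and with $\psi^{-1}$ on the left if its target is $E$. This operation is multiplicative, and $\hat g$ is a matrix with entries in $\cN_I$. Put $v=\psi^{-1}w$. We claim that the graded category $\cN_I$ is freely generated by the entries of $\gamma$, $u$, $v$ and the matrices $\hat g$, where $g$ runs over the arrows of $\cC$.

Let $\cA$ be the free graded category on symbols for these entries, and let $\alpha:\cA\to\cN_I$ be the evident functor. By the universal properties defining $\cN$, there is a graded functor $\beta$ from $\cN$ to matrices over $\cA$ given by
\[
E,T\mapsto S,\qquad\psi\mapsto1,\qquad g\mapsto\hat g,\qquad w\mapsto v,\qquad u\mapsto u,\qquad\gamma\mapsto\gamma.
\]
The composite $\beta\alpha$ fixes the generators of $\cA$. The composite $\alpha\beta$ agrees on generators, and hence everywhere, with conjugation by $\psi$ at the object $E$. It is therefore the identity on $\cN_I$, and $\alpha$ is an isomorphism.

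It remains to order the generators. Their differentials are determined by \eqref{eq:gauge} and by
\[
\partial\hat g=\widehat{\partial g}-\gamma\hat g+(-1)^{|g|}\hat g\gamma,\qquad
\partial v=\hat\theta_0(1+u)-1-\gamma v-v\gamma.
\]
Here the term $\gamma\hat g$ is present only if $g$ has target $E$, and $\hat g\gamma$ only if $g$ has source $E$. The entries of $\delta$ and $\hat\theta_0$ are polynomials in the entries of the $\hat g$.

List first $\gamma$, then the $\hat g$ in the order of the arrows of $\cC$, then $u$, and finally $v$. Within each matrix, order the entries $(a,b)$ by increasing $a-b$. Since $\gamma$ and $\delta$ are strictly lower triangular, the differential of each generator involves only earlier ones.
\end{proof}

\subsection{Existence of finite models}

\begin{proposition}\label{res:sufficient}
Suppose that $SH^*(W)=0$, and let $\Lambda\subset\partial W$ be a singular Legendrian. Then $CE^*(\Lambda;V_0;W)$ is derived Morita equivalent to $CE^*(\Lambda^\bullet;P\times\R)$. If also $H^n(W;\Z)=0$, then it has a finite model.
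\end{proposition}
\begin{proof}
We use the notation of Theorem \ref{res:resolution} and put $\cC=CE^*(\Lambda^\bullet;P\times\R)$. Then $CE^*(\Lambda;V_0;W)\cong\cC_I$, and $\cW(X,\ff_P)\simeq\Tw\cC$ by Lemma \ref{res:contactization}(1). Let $\cT$ be the homotopy category of $\Tw\cC$, and let $\cT_I$ be the triangulated subcategory generated by the $C_i$ with $i\in I$. It contains all linking disks of $\ff_P$.

By Theorems \ref{res:gps} and \ref{res:ganatra}, the quotient of $\cT$ by the linking disks is zero. Every object of $\cT$ is therefore a summand of an object of $\cT_I$, that is, $\cT_I$ is dense. This gives the Morita equivalence.

If $H^n(W;\Z)=0$, then Lemma \ref{res:contactization}(2) shows that $K_0(\cT_I)\to K_0(\cT)$ is surjective. By Thomason's theorem \cite[Theorem 2.1]{Tho97}, a strictly full dense triangulated subcategory is determined by its image in $K_0$. Hence $\cT_I=\cT$, and Proposition \ref{res:elimination} applies.
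\end{proof}

\subsection{The fibre of a Lefschetz fibration}

By \cite[Theorem 1.10]{GP17}, $W$ has the following presentation after a deformation. There is a Weinstein manifold $F$ such that $W$ is obtained from $F\times\C$ by attaching handles along spheres $\Sigma_1,\ldots,\Sigma_m\subset F\times\R$. These are Legendrian lifts of embedded exact Lagrangian spheres in $F$, and they lie over disjoint, increasing intervals of $\R$. This is what we mean by a Lefschetz fibration on $W$. The skeleton of its fibre is $\ff_F$.

\begin{proposition}\label{res:necessary}
Let $A=CE^*(\ff_F;F_0;W)$. If $A$ is homologically smooth, then $SH^*(W)=0$. If $A$ has a finite model, then also $H^n(W;\Z)=0$.
\end{proposition}
\begin{proof}
Every Reeb chord of the attaching link in $F\times\R$ goes from some $\Sigma_a$ to some $\Sigma_b$ with $a<b$. By Lemma \ref{res:contactization}(1), the homotopy category $\cT$ of $\cW(W,\ff_F)$ therefore has finite dimensional graded morphism spaces, and the co-cores form a full exceptional collection. In particular, $\cT$ is idempotent complete and the classes $[C_a]$ form a basis of $K_0(\cT)$.

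Let $D=\bigoplus_KD_K$ be the sum of the linking disks, so that $A\cong\End(D)$ by Section \ref{ssec:singular}. For an object $M$ of $\cT$, consider the evaluation triangle
\[
M'=\hom(D,M)\otimes^L_AD\longrightarrow M\longrightarrow M''
\]
in the derived category of modules over $\cW(W,\ff_F)$. The complex $\hom(D,M'')$ is acyclic.

Suppose that $A$ is homologically smooth. By Lemma \ref{res:modules}, $\hom(D,M)$ is a perfect $A$-module. Hence $M'$ is split-generated by $D$, and the triangle lies in $\cT$. The map $M\to M''$ becomes an isomorphism in the quotient by $D$. Since $M''$ is right orthogonal to $D$, Theorem \ref{res:gps}(2) gives
\begin{equation}\label{eq:proper}
H^*\hom_{\cW(W)}(L,M)\cong H^*\hom_{\cW(W,\ff_F)}(L,M'')
\end{equation}
for all objects $L$ of $\cT$. The right hand side is finite dimensional. By Theorem \ref{res:ganatra}, $\cW(W)=0$ and $SH^*(W)=0$.

Taking $L=M''$ in \eqref{eq:proper} now shows that $M''=0$, so $M\cong M'$. If $A$ has a finite model, then Lemma \ref{res:modules} shows that $M'$ is a twisted complex of the $D_K$. The classes $[D_K]$ thus generate $K_0(\cT)$. As the $[C_a]$ are linearly independent, Lemma \ref{res:contactization}(2) gives $H^n(W;\Z)=0$.
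\end{proof}

\begin{proof}[Proof of Theorem \ref{res:main}]
Since Lefschetz fibrations exist, (1) implies (2). Lemma \ref{res:modules} and Proposition \ref{res:necessary} show that (2) implies (3). Proposition \ref{res:sufficient} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:morita}]
Homological smoothness is Morita invariant, so (1) implies (2) by Lemma \ref{res:modules}. Proposition \ref{res:necessary} shows that (2) implies (3). Proposition \ref{res:sufficient} shows that (3) implies (1), and gives the last statement.
\end{proof}

\section{Examples}

We end by comparing our construction with that in \cite{Bac23}, and by showing that both obstructions occur.

\begin{example}
Let $\Lambda\subset\R^3$ be a Legendrian graph. The subcritical handles in the proof of Theorem \ref{res:resolution} are the ball $W$ and one $1$-handle for each vertex. Thus $P$ is obtained from the ribbon $V$ by adding a disk and one band for each vertex. The cores of the bands play the role of the auxiliary strands in \cite[Section 4]{Bac23}.
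\end{example}

\begin{example}
Let $W$ be a Weinstein $4$-manifold with $c_1(W)=0$ in which each attaching knot has a zigzag disjoint from the others. Then the co-cores vanish, so $SH^*(W)=0$. By Theorem \ref{res:main}, all Legendrian graphs in $\partial W$ have finite models exactly when $H^2(W;\Z)=0$.

This holds for Mazur manifolds with a stabilized attaching knot. It fails for the manifold obtained by attaching one handle to $B^4$ along the unknot with $tb=-3$ and $rot=0$. The boundary $L(4,1)$ of the latter thus contains a Legendrian graph whose dg-algebra is Morita equivalent to a finite one but has no finite model. The same happens for a singular Legendrian in the boundary of the flexible $T^*S^n$, for every $n\ge3$.
\end{example}

\begin{example}
The standard $T^*S^n$ has a Lefschetz fibration with fibre $T^*S^{n-1}$, and $SH^*(T^*S^n)\neq0$. The skeleton of the fibre is a smooth Legendrian sphere. By Proposition \ref{res:necessary} and \cite[Theorem 1.2]{AE21}, its dg-algebra with loop space coefficients is not homologically smooth. It is therefore not even Morita equivalent to a finite dg-algebra.
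\end{example}

\begin{example}
The second obstruction also occurs for the ordinary dg-algebra of a smooth sphere. Let $n\ge4$ be even, and present $T^*S^n$ with two critical handles whose co-cores are cotangent fibres. By \cite[Section 1.5]{Laz19}, $T^*S^n$ is obtained from a flexible manifold $W$ by attaching one handle along a Legendrian sphere $\Pi$. The co-core $C$ is the boundary connected sum of the two fibres, which we may give opposite orientations.

Thus $C\cong L\oplus L[j]$, where $L$ is a fibre and $j$ is odd. By Theorem \ref{res:surgery}, $CE^*(\Pi;W)\cong\End(C)$, which is Morita equivalent to the finite dg-algebra $\End(L)\cong\kk[x]$.

Suppose that $CE^*(\Pi;W)$ had a finite model. Since $C$ split-generates, Lemma \ref{res:modules} would make the zero section $Z$ a twisted complex of copies of $C$. As $[C]=0$ in $K_0$, this would force $\chi(HF^*(Z,Z))=0$. But $\chi(HF^*(Z,Z))=\chi(S^n)=2$.
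\end{example}

\end{document}
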